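# Minimal growth rates of non-cocompact hyperbolic Coxeter groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Floyd ($n=2$), Kellerhals ($n=3$) and Bredon ($4\le n\le 9$) determined the non-cocompact Coxeter group of finite covolume in $\mathbb H^n$ with the least growth rate. We give one short proof for all $2\le n\le 9$. It looks at a single cusp, and it uses a ping-pong argument in place of the Felikson–Tumarkin classification.

## 1. Introduction

Let $\Sigma$ be the diagram of a Coxeter system $(W,S)$. Its growth series is $f_\Sigma(t)=\sum_{w\in W}t^{\ell(w)}$. Its growth rate $\tau(\Sigma)$ is the inverse of the radius of convergence of $f_\Sigma$. A hyperbolic Coxeter group is always generated by the reflections in the facets of its polyhedron. Parallel and ultraparallel facets both give the label $\infty$.

We write $[p,q,\dots]$ for the path with successive edge labels $p,q,\dots$. We write $\langle\,\cdot\,;\,\cdot\,;\dots\rangle$ for a star-shaped tree, listing the labels of each arm from the centre outwards. The symbol $3^k$ stands for $k$ consecutive labels 3. Put

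$$
\begin{array}{llll}
\Gamma_2=[\infty,3],&\Gamma_3=[6,3,3],&\Gamma_4=\langle 3;3^2;4\rangle,&\Gamma_5=[3,4,3,3,3],\\[2pt]
\Gamma_6=\langle 3;3^2;3^2,4\rangle,&\Gamma_7=\langle 3^2;3^2;3^3\rangle,&\Gamma_8=\langle 3;3^3;3^4\rangle,&\Gamma_9=\langle 3;3^2;3^6\rangle,
\end{array}
$$

and $\tau_n=\tau(\Gamma_n)$. Each $\Gamma_n$ is the diagram of a non-compact simplex of finite volume in $\mathbb H^n$.

**Theorem.** *Let $2\le n\le 9$. Among all non-cocompact hyperbolic Coxeter groups of finite covolume in $\operatorname{Isom}\mathbb H^n$, the group $\Gamma_n$ has minimal growth rate, and it is the only one that does.*

**Previous results.** The case $n=2$ is due to Floyd [F] and the case $n=3$ to Kellerhals [K]. For $n=9$, the inequality without uniqueness follows from Terragni [T1, Theorem B]. The full theorem is due to Bredon [B], who extended the method of [BK]. I know of no other proof.

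Bredon's proof starts from two results of Terragni: the monotonicity of growth rates, and the table of growth rates of simplex groups. In addition it uses:

- the theorems of Floyd and Kellerhals;
- the classification by Felikson and Tumarkin [FT] of simple non-compact Coxeter polyhedra with mutually intersecting facets;
- a separate analysis of diagrams with a label $\infty$;
- a table of reducible cusp types and an enumeration of 27 extensions of affine diagrams;
- six further growth rates computed with the software CoxIter.

**What is new.** We start from the same two results of Terragni and use none of the five additional items. Ping-pong shows that deleting a generator strictly lowers the growth rate (Lemma 1). A minimality argument finds a simplex diagram next to any cusp, simple or not (Lemma 2). These two lemmas reduce all polyhedra other than simplices to two path diagrams, each settled by the sign of one rational number.

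The proof also avoids the inequality $\tau_6<\tau_3$. This is used in the arXiv version of [B] but does not hold (Remark 1).

Attaching a node to an affine diagram is an idea from [B]. Passing to a minimal indefinite subdiagram follows McMullen [M, §6] and [T1]. Lemma 1 is a word-length version of a familiar gap argument for critical exponents; compare [DOP].

## 2. Quoted facts

Subdiagrams are always induced subdiagrams. The *form* of a diagram is the quadratic form with matrix $(-\cos(\pi/m_{st}))$. We use the classical list of connected affine diagrams [H, Ch. 2]. Their edge labels lie in $\{3,4,6,\infty\}$, and their proper subdiagrams are spherical. Their forms are positive semidefinite and have a null vector with positive coordinates.

**Monotonicity** [T1, Theorem A]. Write $\Lambda\preceq\Sigma$ if $\Lambda$ is obtained from $\Sigma$ by deleting nodes and lowering labels, possibly to 2. Then $\tau(\Lambda)\le\tau(\Sigma)$.

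**Steinberg's formula** [S]. As rational functions,
$$\Phi_\Sigma(x):=\sum_{T\subseteq\Sigma\text{ spherical}}\frac{(-1)^{|T|}}{f_T(x)}=\frac1{f_\Sigma(1/x)}.$$
So $\Phi_\Sigma$ is continuous for $x>0$ and positive for $x>\tau(\Sigma)$. Hence, for $x>0$,
$$\Phi_\Sigma(x)<0\quad\Longrightarrow\quad\tau(\Sigma)>x.\tag{1}$$

**Coxeter polyhedra** [V]. In the hyperboloid model, a Coxeter polyhedron of finite volume has the form
$$P=\{x\in\mathbb H^n:(x,e_s)\le0\text{ for all }s\in S\}.$$
The unit normals $e_s$ span $\mathbb R^{n,1}$, and $(e_s,e_t)\le 0$ for $s\ne t$. For $T\subseteq S$, the inequalities $(x,e_t)<0$, $t\in T$, define an open fundamental chamber of the subgroup $W_T$.

If $\xi$ is an ideal vertex, then every component $J$ of the subdiagram $C=\{s:(e_s,\xi)=0\}$ is affine. The Gram matrix of its normals is the matrix of its form, and
$$\sum_J(|J|-1)=n-1.\tag{2}$$

**Simplices** [H, §§6.8–6.9]. A connected diagram belongs to a hyperbolic simplex of finite volume if its form is nondegenerate and indefinite, and the forms of all its proper subdiagrams are positive semidefinite. In Lannér's list of *compact* simplices, every diagram with a leaf on an edge labelled 3 has a label 5 or a finite label $\ge7$.

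From now on, a *simplex diagram of dimension $m$* is the diagram of a *non-compact* Coxeter simplex of finite volume in $\mathbb H^m$. It has $m+1$ nodes. There are 58 such diagrams with $m\ge3$. Their growth rates were computed by machine and are tabulated in [T2]; see also [CLS]. As in [B], we take this finite table as given. We use the following consequences of it.

- **(S1)** For $3\le m\le9$, every simplex diagram $\Lambda\ne\Gamma_m$ of dimension $m$ has $\tau(\Lambda)>\tau_m$.
- **(S2)** $\tau_9<\tau_8<\tau_7<\tau_6<\frac43<\tau_4<\frac{11}8$, and $\tau_3,\tau_5<\frac43$.
- **(S3)** In (S1), moreover, $\tau(\Lambda)>\frac{11}8$ if $m=3$, and $\tau(\Lambda)>\frac43$ if $m=5$.

## 3. Three lemmas

**Lemma 1.** *Let $\Sigma$ be the diagram of a Coxeter polyhedron $P\subset\mathbb H^n$ of finite volume, $n\ge2$. Then $\tau(T)<\tau(\Sigma)$ for every proper subdiagram $T$.*

*Proof.* We may assume that $W_T$ is infinite. Let $U$ be the open subset of $\mathbb H^n\cup\partial\mathbb H^n$ defined by $(x,e_t)<0$ for all $t\in T$. Take an interior point $p$ of $P$ and a node $s\notin T$. The vectors $p+\lambda e_s$ with $\lambda\ge0$ satisfy these inequalities, and one of them is isotropic. So $U$ contains a non-empty open subset of $\partial\mathbb H^n$.

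Choose a point $\eta$ in this subset that is not one of the countably many ideal vertices of the tiles $wP$, $w\in W$. The ray from $p$ to $\eta$ crosses infinitely many mirrors of $W$. The mirrors are locally finite, so in the ball model these mirrors shrink to $\eta$. One of them therefore bounds a closed half-space $B\subset U$. Let $r\in W$ be the reflection in that mirror.

The half-spaces $wB$, $w\in W_T$, are pairwise disjoint. Put $D=\mathbb H^n\setminus B$. For $w\in W_T\setminus\{1\}$ we have
$$wr(D)\subset wB\subsetneq D.$$
Consider the products $w_1r\,w_2r\cdots w_kr$ with $w_i\in W_T\setminus\{1\}$. A non-empty product maps $D$ into $w_1B$, so it is not the identity and it determines $w_1$. By induction, all these products are distinct. Since length is subadditive,
$$f_\Sigma(t)\ \ge\ \sum_{k\ge0}\Big(t^{\ell(r)}\big(f_T(t)-1\big)\Big)^k\qquad(0<t<1).$$

The coefficients $a_k$ of $f_T$ satisfy $a_{k+l}\le a_ka_l$, so $a_k\ge\tau(T)^k$ by Fekete's lemma. Thus $f_T(t)\to\infty$ as $t\uparrow1/\tau(T)$. The right-hand side above therefore diverges for some $t<1/\tau(T)$. ∎

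**Lemma 2.** *Let $E$ be obtained from a connected affine diagram $J$ by attaching a new leaf $s$ along an edge labelled 3. Then $E$ contains a simplex diagram $\Lambda$ with $s\in\Lambda$.*

*Proof.* The positive null vector of $J$ has non-zero product with the basis vector of $s$. So the form of $E$ is not positive semidefinite. Let $\Lambda\subseteq E$ be a minimal subdiagram whose form is not positive semidefinite. Then $\Lambda$ is connected and contains $s$.

Its form is nondegenerate. Indeed, suppose that a vector $z$ in the radical had a non-zero coordinate at a node $u$. Every vector would then be a multiple of $z$ plus a vector supported on $\Lambda-u$, and the form would be positive semidefinite.

So $\Lambda$ belongs to a simplex of finite volume. It has the leaf $s$, and its edge labels lie in $\{3,4,6,\infty\}$. Hence it is not in Lannér's list. ∎

**Lemma 3.**

(a) *Statement (S1) also holds for $m=2$, and $\tau_2<\frac43$.*

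(b) *The paths $X=[6,3,3,3]$ and $Y=[3,4,3,3,3,3,3]$ satisfy $\tau(X)>\frac{11}8$ and $\tau(Y)>\frac43$.*

*Proof.* Put $[k]_x=1+x+\dots+x^{k-1}$ and $1/[\infty]_x=0$.

(a) A non-compact Coxeter triangle has angles $\pi/p,\pi/q,0$ with $2\le p\le\infty$ and $3\le q\le\infty$. Its Steinberg function is
$$\Phi(x)=\frac1{[2]_x}\Big(x-2+\frac1{[p]_x}+\frac1{[q]_x}\Big).$$
For $(p,q)=(2,3)$ this equals $x(x^3-x-1)/([2]_x^2[3]_x)$. So $\tau_2=1.3247\ldots$ is the real root of $x^3-x-1$. For $x>1$ the expression decreases strictly in $p$ and in $q$. Every other triangle therefore has $\Phi(\tau_2)<0$, and (1) applies.

(b) Fix a node $s$ of a diagram $\Sigma$, and sort the spherical subdiagrams by their component $K$ containing $s$. This gives
$$\Phi_\Sigma=\Phi_{\Sigma-s}+\sum_{K}\frac{(-1)^{|K|}}{f_K}\,\Phi_{K^\perp}.\tag{3}$$
Here $K$ runs over the connected spherical subdiagrams containing $s$, and $K^\perp$ consists of the nodes neither in $K$ nor joined to $K$. We need the standard polynomials [H, §3.15]
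$$f_{A_j}=\prod_{i=1}^{j}[i+1]_x,\qquad f_{B_j}=\prod_{i=1}^j[2i]_x,\qquad f_{G_2}=[2]_x[6]_x,\qquad f_{F_4}=[2]_x[6]_x[8]_x[12]_x.$$

Let $\varphi_k$ and $\psi_k$ be the functions $\Phi$ of the first $k$ nodes of $X$ and of $Y$. We have $\varphi_0=1$. The functions $\varphi_1,\varphi_2$ equal $1/f(1/x)$ for $A_1,G_2$. The functions $\psi_1,\dots,\psi_4$ equal $1/f(1/x)$ for $A_1,A_2,B_3,F_4$. Applying (3) at the last node gives
$$\varphi_k=\sum_{j=0}^{k-1}\frac{(-1)^j\varphi_{k-1-j}}{f_{A_j}}\quad(k\ge3),\qquad
\psi_k=\sum_{j=0}^{k-2}\frac{(-1)^j\psi_{k-1-j}}{f_{A_j}}+\frac{(-1)^{k-1}}{f_{B_{k-1}}}\quad(k\ge5).$$
The resulting rational numbers, rounded to eight decimals, are:

| $k$ | $\varphi_k(11/8)$ | $\psi_k(4/3)$ |
|---|---|---|
| 1 | 0.57894737 | 0.57142857 |
| 2 | 0.18531669 | 0.24710425 |
| 3 | 0.04025768 | 0.06355661 |
| 4 | 0.00499852 | 0.01246494 |
| 5 | **−0.00060664** | 0.00197250 |
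| 6 | | 0.00023127 |
| 7 | | 0.00000656 |
| 8 | | **−0.00000761** |

Since $\Phi_X=\varphi_5$ and $\Phi_Y=\psi_8$, the claim follows from (1). ∎

## 4. Proof of the Theorem

Let $P\subset\mathbb H^n$ be a non-compact Coxeter polyhedron of finite volume, with diagram $\Sigma$. If $P$ is a simplex, then (S1) and Lemma 3(a) give the result. So assume that $|\Sigma|\ge n+2$, and suppose for a contradiction that $\tau(\Sigma)\le\tau_n$.

**Step 1.** *If $\Lambda\preceq\Sigma$ is a simplex diagram of dimension $m\le n$, then $m<n$. Moreover $m=2$, or $\Lambda=\Gamma_3$, or $\Lambda=\Gamma_5$.*

Since $\Lambda$ has fewer nodes than $\Sigma$, monotonicity and Lemma 1 give
$$\tau_m\le\tau(\Lambda)<\tau(\Sigma)\le\tau_n.$$
So $m<n$. Then (S2) forces $m\in\{2,3,5\}$. For $m=3$ or $5$, (S2) and (S3) force $\Lambda=\Gamma_m$.

**Step 2.** *Let $C$ be the subdiagram of an ideal vertex $\xi$. Then $C\ne\Sigma$, and every node $s\notin C$ is joined to every component $J$ of $C$.*

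The first claim holds because the normals span $\mathbb R^{n,1}$. For the second, let $(c_v)_{v\in J}$ be the positive null vector of $J$, and put $\delta=\sum c_ve_v$. This vector is isotropic and orthogonal to $\xi$. It is non-zero, since its product with an interior point of $P$ is negative. So $\delta$ is a non-zero multiple of $\xi$. Hence $(e_s,\delta)\neq0$, and $s$ has a neighbour in $J$.

**Step 3.** Let $J$ be a smallest component of $C$. By (2), $|J|\le n$. For each $s\notin C$, choose a neighbour $v_s\in J$. Apply Lemma 2 to $J$ with $s$ attached at $v_s$ by an edge labelled 3. This gives a simplex diagram $\Lambda_s\preceq\Sigma$ of dimension at most $n$, in which $s$ is a leaf on an edge labelled 3.

By Step 1 there are only four possibilities. We write $s$ as the last node.

| $\Lambda_s$ | $[\infty,3]$ | $[6,3,3]$ | $[3,4,3,3,3]$ | $[3,3,3,4,3]$ |
|---|---|---|---|---|
| $\Lambda_s-s\subseteq J$ | $\widetilde A_1$ | $\widetilde G_2$ | $\widetilde F_4$ | $B_5$ |

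*Case 1: one of the first three occurs for some $s$.* Then $\Lambda_s-s$ is affine, so it equals $J$. Thus $|J|$ is the dimension of $\Lambda_s$, which is less than $n$ by Step 1. By (2), $C$ has another component $J'$.

By Step 2, $s$ is joined to a node $y\in J'$. This node is joined to another node $z\in J'$. Prolonging $\Lambda_s$ by $y$ and $z$ shows that
$$\Sigma\succeq[\infty,3,3,3]\succeq X,\qquad\text{or}\qquad\Sigma\succeq[6,3,3,3,3]\succeq X,\qquad\text{or}\qquad\Sigma\succeq Y.$$
In the first two situations, $\tau(\Sigma)>\frac{11}8>\tau_n$. In the third, $n>5$, so $\tau(\Sigma)>\frac43>\tau_n$. Each is a contradiction.

*Case 2: the fourth occurs for every $s\notin C$.* Then $n>5$. Since $J$ contains $B_5$, it is $\widetilde B_k$ or $\widetilde C_k$ with $k\ge5$. Each $v_s$ is a leaf of $J$ on an edge labelled 4. As $J$ is a smallest component and $n-1<10$, formula (2) gives $C=J$ and $|C|=n$. So there are two distinct nodes $s,s'\notin C$.

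If $v_s\ne v_{s'}$, then $J=\widetilde C_k$ and
$$\Sigma\succeq[3,4,3^{k-2},4,3]\succeq Y.$$
This gives $\tau(\Sigma)>\frac43>\tau_n$, a contradiction.

If $v_s=v_{s'}$, then the nodes $s,s',v_s$ and the next two nodes of $J$ show that $\Sigma\succeq\langle3;3;4,3\rangle$. This diagram is $\widetilde B_3$ with a leaf attached. By Lemma 2 it contains a simplex diagram with at most five nodes and all labels at most 4. That contradicts Step 1, because a non-compact triangle has a label $\infty$, $\Gamma_3$ has a label 6, and $\Gamma_5$ has six nodes.

Hence $\tau(\Sigma)>\tau_n$ whenever $P$ is not a simplex. ∎

## 5. Two remarks on the table

Neither remark is needed for the proof.

**Remark 1.** The arXiv version of [B] records the chain $\tau_9<\dots<\tau_5<\tau_3\approx1.2964$, and it uses $\tau_6<\tau_3$ for reducible cusps in dimension 6. In fact $\tau_6>1.3$. To see this, apply (3) at the end of the arm $3^2$ of $\Gamma_6$:
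$$\Phi_{\Gamma_6}=\Phi_{\widetilde B_5}-\frac{\Phi_{B_5}}{f_{A_1}}+\frac{\Phi_{B_3}\Phi_{A_1}}{f_{A_2}}-\Big(\frac1{f_{A_3}}-\frac1{f_{A_4}}\Big)\Phi_{B_2}+\Big(\frac1{f_{A_4}}-\frac1{f_{D_5}}\Big)\Phi_{A_1}-\frac1{f_{A_5}}+\frac1{f_{B_6}}+\frac1{f_{E_6}}.$$
At $x=1.3$, in units of $10^{-6}$, this is
$$267.41-1662.25+3598.17-3144.06+1086.39-152.68+0.07+0.07\approx-6.9.$$
So $\tau_6>1.3$ by (1). This is why (S2) does not compare $\tau_6$ with $\tau_3$ or $\tau_5$, and why $\Gamma_5$ appears in Step 1. The statement of Bredon's theorem is unaffected.

**Remark 2.** Statement (S3) is the only reading of the table that does not already appear in [B]. It can be confirmed independently with (1).

In dimension 3, every simplex diagram other than $\Gamma_3$ is $\succeq$ one of
$$[3,4,4],\quad \widetilde A_2\text{ with a leaf},\quad[4,3,6],\quad[3,6,3],\quad\langle3;4;4\rangle,\quad\langle3;3;6\rangle.$$
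For these, $10^4\,\Phi(11/8)$ rounds to $-24,-51,-63,-106,-136,-165$.

In dimension 5, the star $\langle3;3;3;3;3\rangle$ has $\Phi(3/2)\approx-0.0019$. Every other simplex diagram except $\Gamma_5$ is $\succeq$ one of
$$\langle3;3^2;3,4\rangle,\quad[3,3,4,3,3],\quad\langle3;3;3;3^2\rangle,\quad\widetilde A_4\text{ with a leaf},\quad[3,4,3,3,4],\quad\langle3;3;3,4,3\rangle.$$
For these, $10^5\,\Phi(4/3)$ rounds to $-2,-5,-16,-24,-25,-40$.
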